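# Exact growth laws for the adiabatic gauge potential with free fermions

Claude

*Autonomous unpublished manuscript*

## Abstract

**We determine how the adiabatic gauge potential (AGP) grows with the volume $L$ when a free fermion chain is perturbed by a local interaction. Polynomial growth was predicted earlier, with a proven bound $L^7$ on the squared norm for four-fermion perturbations of the XX chain. We find the exact exponents for $2k$-fermion perturbations, for every $k\ge2$. For almost all hopping amplitudes of sufficiently large finite range, the squared norm is $L^{2k+o(1)}$ at typical volumes, and its worst-case exponent is $2k+2$. For random, exponentially decaying hopping and $k\ge3$ we also obtain the limit distribution. In the XX chain we replace $L^7$ by an exact $L^3$ law, and we prove polynomial growth for all $k$ outside a set of volumes of density zero. Polynomial growth is nevertheless not universal: we give a nearest-neighbour chain where it fails, even for an integrable perturbation.**

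## 1 Introduction

The AGP measures how strongly the eigenstates of a Hamiltonian respond to a perturbation. Pandey et al. [1] proposed its norm as a diagnostic of quantum chaos. They found exponential growth with the volume for chaotic models and for integrability breaking directions, and polynomial growth along integrable families. Weak integrability breaking complicates this picture [2–4], and it has recently been studied with the AGP in classical chains as well [5].

Free fermions were treated by Pozsgay, Sharipov, Tiutiakina and Vona [6]. They argued that every perturbation which is local in the fermions gives polynomial growth. For four-fermion perturbations of the XX chain they proved $\|\mathcal A\|^2=O(L^7)$, while their numerical fit gave $L^{3.2}$. For six fermions they estimated a bound $L^{17}$ from numerical data.

Their general argument assumes that a non-zero sum of a fixed number of $L$-th roots of unity is at least a negative power of $L$. This is an open conjecture going back to Myerson [7]. Habegger [8] proved it for all prime $L$ outside a sparse set; see [9] for its present status.

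Here we obtain unconditional results, most of them sharp.

- For almost every chain we find the typical and the worst-case exponent of any local $2k$-fermion perturbation, eq. (20). For infinite-range hopping we also find the limit law of the prefactor, eq. (21).
- For the XX chain we compute the four-fermion asymptotics, eq. (7). For all higher perturbations we prove polynomial growth at almost all volumes, eq. (11). The unregularized statement for *all* volumes turns out to be equivalent to Myerson's conjecture.
- At special values of a magnetic flux the norm is as large as $L2^L$ for infinitely many volumes, eq. (9). Some genericity assumption is therefore necessary.

Several of the tools have a history. Controlling small denominators by excluding parameters is standard in normal form theory [10]. Averaging lattice point counts over parameters was used by Sinai, Major and Sarnak [11] for the Berry–Tabor conjecture [12]. Crowley and Chandran [13] derived a Lévy law for the fidelity susceptibility of one eigenstate, assuming Poisson level statistics. Our sharp upper bounds come from the Pauli principle, which suppresses the amplitudes of the processes whose denominators are systematically small.

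## 2 Adiabatic gauge potential and free fermions

This Section fixes the notation and reduces the AGP norm to a sum over few-body processes.

### 2.1 Adiabatic gauge potential

Let $H=H_0+\lambda V$. We work at $\lambda=0$ with the norm used in [1,6],

$$
\|\mathcal A\|^2=2^{-L}\sum_{m,n}|\langle m|V|n\rangle|^2\,g_\mu(E_m-E_n),\qquad g_\mu(\omega)=\frac{\omega^2}{(\omega^2+\mu^2)^2}, \tag{1}
$$

where $|n\rangle$ are the eigenstates of $H_0$ and $g_0(0)=0$. Unless stated otherwise, the results hold both for $\mu=0$ and for the usual regulator $\mu=L2^{-L}$. Positive constants $c,C$ may depend on the model and on $V$, but not on $L$.

### 2.2 Model and setup

We consider a periodic chain with momenta $p\in\Lambda_L=\frac{2\pi}{L}\mathbb Z/2\pi\mathbb Z$ and

$$
H_0=\sum_p\varepsilon(p)\,c_p^\dagger c_p,\qquad \varepsilon(p)=\sum_{r=1}^R(a_r\cos rp+b_r\sin rp).
$$

The hopping has range $R$, and it is real if all $b_r$ vanish. The XX chain has $\varepsilon(p)=\cos p$. The perturbation $V$ is the sum of the translates of a fixed Hermitian, number conserving polynomial in finitely many fermion operators.

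An $m$-body process is a point $x=(p_1,\dots,p_m;q_1,\dots,q_m)$ of the torus

$$
M_m=\Big\{x:\ \sum_i p_i=\sum_i q_i \pmod{2\pi}\Big\}.
$$

We write $dx$ for the uniform probability measure on $M_m$, and $M_{m,L}$ for the $L^{2m-1}$ points with momenta in $\Lambda_L$. The energy transfer is

$$
\omega(x)=\sum_i\varepsilon(p_i)-\sum_i\varepsilon(q_i).
$$

We expand $V$ in totally antisymmetrized products, denoted by colons, so that $:\!c_p^\dagger c_p\!:\,=n_p-\frac12$. This ordering commutes with the Fourier transform. For large $L$ we therefore have

$$
V=\text{const}+\sum_{m=1}^k\frac{L^{1-m}}{(m!)^2}\sum_{x\in M_{m,L}}w_m(x):\!c^\dagger_{p_1}\cdots c^\dagger_{p_m}c_{q_m}\cdots c_{q_1}\!:.
$$

The $w_m$ are trigonometric polynomials independent of $L$. They are antisymmetric in the $p_i$ and in the $q_i$, and $w_m(q;p)=\overline{w_m(p;q)}$. We call $V$ a *$k$-body perturbation* if $k\ge2$ and $w_k\not\equiv0$ on $M_k$.

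Up to a sign, each ordered monomial is a product of factors $c_p^\dagger$, $c_p$ or $n_p-\frac12$ on distinct modes. Different monomials are thus orthogonal in the normalized trace, and each has squared norm $4^{-m}$. Each is also an eigenoperator of $[H_0,\cdot]$ with eigenvalue $\omega(x)$. The terms with $m=1$ have $\omega=0$, and we get the exact formula

$$
\|\mathcal A\|^2=\sum_{m=2}^k\frac{L^{2-2m}}{4^m(m!)^2}\sum_{x\in M_{m,L}}|w_m(x)|^2\,g_\mu(\omega(x)). \tag{2}
$$

Put $z_i=e^{ip_i}$ and $y_i=e^{iq_i}$. An antisymmetric Laurent polynomial is divisible by $\Delta(z)=\prod_{i<j}(z_i-z_j)$. Hence

$$
|w_m(x)|\le C\,W_m(x),\qquad W_m(x)=|\Delta(z)\Delta(y)|. \tag{3}
$$

For $V=\sum_j n_jn_{j+1}\cdots n_{j+k-1}$ one has $|w_k|=W_k$.

## 3 AGP for the XX chain

We begin with nearest-neighbour hopping, first for $k=2$ and then for general $k$.

### 3.1 Four-fermion perturbations

We allow a flux $\phi$ per link, so that $\varepsilon(p)=\cos(p-\phi)$, and we first take $\mu=0$. Write

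$$
p_{1,2}=K\pm u,\qquad q_{1,2}=K\pm v,\qquad a=\frac{u-v}2,\qquad b=\frac{u+v}2,
$$

where $K=\pi n/L$ with $0\le n<L$, and $u,v\in\Lambda_L-K$. As in [6], the energy transfer factorizes:

$$
\omega=-4\cos(K-\phi)\sin a\sin b .
$$

By antisymmetry $w_2=\sin u\sin v\;G(K,u,v)$, where $G$ is a trigonometric polynomial, even in $u$ and in $v$. Since $\sin u\sin v=\sin^2b-\sin^2a$, for $\omega\ne0$ we have

$$
\frac{|w_2|^2}{\omega^2}=\frac{|G|^2}{16\cos^2(K-\phi)}\left(\frac{\sin^2b}{\sin^2a}+\frac{\sin^2a}{\sin^2b}-2\right). \tag{4}
$$

We need one elementary sum. Let $t_j=t_0+\pi j/L$ for $0\le j<L$, and let a prime denote omission of singular terms. If $\sin Lt_0\neq0$, then

$$
\sum_j\csc^2t_j=L^2\csc^2Lt_0,\qquad \sum_j\cot t_j=L\cot Lt_0 .
$$

If $\sin Lt_0=0$, the primed sums are $(L^2-1)/3$ and $0$. A $\pi$-periodic trigonometric polynomial satisfies $h(t)=h(0)+h'(0)\sin t\cos t+O(\sin^2t)$. Therefore, uniformly in $t_0$,

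$$
{\sum_j}'\frac{h(t_j)}{\sin^2t_j}=\kappa(Lt_0)\,L^2\big(h(0)+O(1/L)\big),\qquad
\kappa(t)=\begin{cases}\csc^2t,&\sin t\ne0,\\ 1/3,&\sin t=0.\end{cases} \tag{5}
$$

The map $v\to-v$ exchanges the first two terms of (4), so their sums are equal. In the first term we sum over $u$ at fixed $a=\pi j/L$. For large $L$ the sum of $|G|^2\sin^2b$ is exactly $L\,h(K,a)$, where

$$
h(K,a)=\int_0^{2\pi}\frac{du}{2\pi}\,|G(K,u,u-2a)|^2\sin^2(u-a).
$$

This function is $\pi$-periodic in both arguments. Applying (5) to the sum over $a$ gives

$$
\|\mathcal A\|^2=\frac1{64L^2}{\sum_K}'\ \frac{\frac23L^3\,h(K,0)+O(L^2)}{16\cos^2(K-\phi)}. \tag{6}
$$

We apply (5) once more, now to the sum over $K$. With $\kappa_L=\kappa(L\phi+L\pi/2)$ the result is

$$
\boxed{\ \|\mathcal A\|^2=\kappa_L\left(\frac{I\,L^3}{1536}+O(L^2)\right),\qquad I=\int_0^{2\pi}\frac{du}{2\pi}\,\big|G(\phi+\tfrac\pi2,u,u)\big|^2\sin^2u .\ } \tag{7}
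$$

Every non-zero $|\omega|$ is at least $c\,\kappa_L^{-1/2}L^{-3}$. Hence (7) also holds for $\mu=L2^{-L}$ whenever $\kappa_L\le3^L$.

For $V_l=\sum_jn_jn_{j+l}$ we have $w_2=4\sin lu\,\sin lv$. The mean of $\sin^4lu/\sin^2u$ is $l/2$, so $I=8l$. At $\phi=0$ this gives

$$
\|\mathcal A\|^2=\frac{l\,L^3}{192}+O(L^2)\quad(L\text{ odd}),\qquad \|\mathcal A\|^2=\frac{l\,L^3}{576}+O(L^2)\quad(L\text{ even}). \tag{8}
$$

The optimal exponent in the bound of [6] is therefore $3$.

### 3.2 Exponential growth at special flux

Suppose that $I\ne0$ and $\mu=0$. By (7), the norm is polynomially bounded if and only if $\phi/\pi$ is not a Liouville number.

The regulator does not remove these exceptions. Take

$$
L_1=8,\qquad L_{n+1}=2^{L_n/2},\qquad \phi=\frac\pi2+\pi\sum_{n\ge1}\frac1{L_n}.
$$

Each $L_n$ divides the next one. At $L=L_n$ we therefore have $\kappa_L\sim(L_{n+1}/\pi L_n)^2=2^L/(\pi L)^2$, which is below $3^L$. For the perturbation $V_l$ we find

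$$
\boxed{\ \|\mathcal A\|^2\sim\frac{l}{192\pi^2}\,L\,2^L\qquad\text{along }L=L_n.\ } \tag{9}
$$

For $l=1$ the perturbed model is a twisted XXZ chain, which is integrable for every $\lambda$. Thus even an integrable deformation of free fermions can show, along a sparse sequence of volumes, the growth associated with chaos.

### 3.3 Higher perturbations

Now let $\phi=0$ and let $k$ be arbitrary. Denote by $f(n,L)$ the smallest non-zero modulus of a sum of at most $n$ $L$-th roots of unity. Myerson's conjecture states that $f(n,L)\ge c_nL^{-C_n}$.

The number $2\omega(x)$ is a sum of at most $4k$ roots of unity of order dividing $2L$. Formula (2) then gives $\|\mathcal A\|^2\le CL/f(4k,2L)^2$. In Appendix A we extend Habegger's result to composite orders: for each $n$ there is a $\beta_n$ such that

$$
\#\{L\le T:\ f(n,L)<T^{-\beta_n}\}=O\big(T/\sqrt{\log T}\big). \tag{10}
$$

Let $\mathcal E_k$ be the set of $L$ with $f(4k,2L)<(2L^2)^{-\beta_{4k}}$. Its elements in $[\sqrt T,T]$ are counted by (10), with $2T$ in place of $T$. We obtain an exponent $\gamma_k$, depending only on $k$, such that every $k$-body perturbation satisfies

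$$
\boxed{\ \|\mathcal A\|^2\le C L^{\gamma_k}\quad\text{for }L\notin\mathcal E_k,\qquad \#(\mathcal E_k\cap[1,T])=O\big(T/\sqrt{\log T}\big).\ } \tag{11}
$$

Myerson's conjecture would remove the exceptional set. Conversely, suppose that at $\mu=0$ the norm is polynomially bounded for each perturbation $\sum_jn_j\cdots n_{j+k-1}$. Let $S\neq0$ be a sum of $n$ $L$-th roots of unity. In the next paragraph, "bounded" means bounded in terms of $n$.

For an odd prime $\ell$ we can replace a term $\zeta$ of $S$ by $\sum_{j=1}^{\ell-1}(-\zeta e^{2\pi ij/\ell})$. Different primes give disjoint sets of terms. Treating the terms in turn, we can therefore make them all distinct using bounded primes. Next we multiply $S$ by a root of unity so that $\operatorname{Re}S\ne0$, and so that the terms $e^{i\theta_j}$ and their conjugates are all distinct. Only boundedly many rotations are excluded, so a root of bounded order suffices.

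Let the $p_i$ be the numbers $\pm\theta_j$, and put $q_i=p_i+\pi$. This process conserves momentum, on a chain whose length is a bounded multiple of $L$. It has $\omega=4\operatorname{Re}S$ and $W_k\ge cL^{-C}$. By (2), the squared norm on that chain is at least $cL^{-C}|S|^{-2}$, and the conjecture follows.

Thus, for the unregularized AGP of the XX chain, polynomial growth for all $k$ and all $L$ is equivalent to Myerson's conjecture.

## 4 AGP for generic hopping

When the hopping amplitudes are allowed to vary, the arithmetic obstruction disappears and the exponent can be found for every $k$.

### 4.1 Ensemble of chains

We take $a_r,b_r$ to be independent Gaussian variables with variances $\sigma_r^2>0$, centred at their XX values. They are drawn once and used for all $L$. For finite $R$, "almost surely" simply means for Lebesgue almost every choice of amplitudes. We also allow $R=\infty$ with $\sigma_r\le Ce^{-cr}$, in which case $\varepsilon$ is almost surely analytic.

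For fixed $x$ the energy transfer is Gaussian, with variance

$$
s(x)^2=\sum_r\sigma_r^2\,\Big|\sum_iz_i^r-\sum_iy_i^r\Big|^2 .
$$

If $s(x)=0$, then $\omega(x)=0$ and the process does not contribute to (2).

The main text treats complex hopping. The changes needed for real hopping, where only the $a_r$ are random, are given in Appendix B.

We use the following observation twice. If events $E_L$ have probability $O(L^{-c})$, then $\sum_L\mathbf 1_{E_L}/L$ has finite mean. Almost surely, they then occur only for a set of $L$ of density zero.

### 4.2 Upper bound on the AGP

Assume $R\ge\lfloor k/2\rfloor$ and $2\le m\le k$. The distance of $x$ from the processes which only permute momenta is

$$
d(x)=\min_{\pi\in S_m}\max_i|y_i-z_{\pi(i)}|.
$$

The key inequality is

$$
W_m(x)\,d(x)\le C\,s(x). \tag{12}
$$

To prove it, let $e_j$ denote the elementary symmetric polynomials. Newton's identities give $|e_j(z)-e_j(y)|\le Cs$ for $j\le m/2$. On the unit circle $e_{m-j}=e_m\overline{e_j}$, and momentum conservation says that $e_m(z)=e_m(y)$. The bound therefore holds for all $j$. Evaluating $\prod_j(\zeta-z_j)-\prod_j(\zeta-y_j)$ at $\zeta=y_i$, we get

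$$
\prod_j|y_i-z_j|\le Cs .
$$

Let $z_{j(i)}$ be nearest to $y_i$ among the $z_j$. Then $|y_i-z_j|\ge\frac12|z_{j(i)}-z_j|$ for every $j$, so

$$
|y_i-z_{j(i)}|\,|\Delta(z)|\le Cs .
$$

If $i\mapsto j(i)$ is a permutation, this gives $d\,|\Delta(z)|\le Cs$. Otherwise $j(i)=j(i')$ for some $i\ne i'$. Then $|y_i-y_{i'}|\,|\Delta(z)|\le Cs$, and hence $W_m\le Cs$. Both cases imply (12).

Next we sum $1/d$ over the lattice. For a given minimizing permutation, $x$ is fixed by the $p_i$ and by $m-1$ differences $q_i-p_{\pi(i)}=2\pi n_i/L$ with $|n_i|\le L/2$. If $d>0$, then $n\ne0$ and $d\ge4|n|_\infty/L$. Summing over $n\in\mathbb Z^{m-1}$ gives

$$
\sum_{\substack{x\in M_{m,L}\\0<d(x)\le\eta}}\frac1{d(x)}\le\begin{cases}C\eta^{m-2}L^{2m-1},&m\ge3,\\ CL^3\log L,&m=2.\end{cases} \tag{13}
$$

In particular, (12) and (13) imply

$$
\sum_{x\in M_{m,L},\ s(x)>0}\frac{W_m(x)}{s(x)}\le CL^{2m-1}(\log L)^{m+1}. \tag{14}
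$$

The density of $\omega(x)$ is at most $C/s(x)$, so for every $A\ge0$

$$
\mathbb E\min\big(1,A^2/\omega(x)^2\big)\le CA/s(x). \tag{15}
$$

Non-negative variables obey $\mathbb P(\sum Y_i>1)\le\sum\mathbb E\min(1,Y_i)$. Together with (2), (3), (14), (15) and $g_\mu\le g_0$, this yields

$$
\mathbb P\big(\|\mathcal A\|^2>t^2L^{2k}\big)\le C(\log L)^{k+1}/t .
$$

For $t=L^{1+\eta}$ we use the Borel–Cantelli lemma, and for $t=L^\eta$ the observation of Section 4.1. Letting $\eta\to0$ along a sequence, with a diagonal choice of the set of volumes, we obtain almost surely

$$
\boxed{\ \|\mathcal A\|^2\le L^{2k+2+o(1)}\ \text{ for all }L,\qquad \|\mathcal A\|^2\le L^{2k+o(1)}\ \text{ on a set of density one.}\ } \tag{16}
$$

For $k=3$ nearest-neighbour hopping is enough. In the XX chain with almost any flux, six-fermion perturbations thus satisfy $\|\mathcal A\|^2\le L^{8+o(1)}$ at all volumes.

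### 4.3 Lower bound on the AGP

We now assume $R\ge k+1$ and show that both exponents in (16) are attained. We write $M=M_k$, $M_L=M_{k,L}$ and $w=w_k$.

**Non-degeneracy.** We use all momenta except $q_k$ as coordinates on $M$. Up to signs, the components of $\nabla\omega$ are the differences between $\varepsilon'(q_k)$ and the other $2k-1$ velocities. Let $U$ be the set of $x$ with $2k$ distinct momenta at which the Gaussian vector

$$
J(x)=(\omega(x),\nabla\omega(x))\in\mathbb R^{2k}
$$

is non-degenerate. Its covariance determinant is analytic in $x$, so $U$ has full measure once it is non-empty. It is enough to find one point with distinct momenta where the linear map $\varepsilon\mapsto J(x)$ is onto.

Choose $0<q_1<p_1<p_2<q_2<\dots<p_k<q_k<\pi$. Put $I_1=[q_1,p_1]$ and $I_i=[p_i,q_i]$ for $i\ge2$, and impose momentum conservation as $|I_1|=\sum_{i\ge2}|I_i|$. Then

$$
\omega=\int_{I_1}\varepsilon'-\sum_{i\ge2}\int_{I_i}\varepsilon'. \tag{17}
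$$

Trigonometric interpolation in degree $k$, followed by subtraction of the mean, gives an $\varepsilon'$ with any prescribed $\nabla\omega$. Now take

$$
\varepsilon'(p)=\text{const}+h_1(p)^2\prod_{i\ge2}h_i(p),\qquad h_i(p)=\sin\frac{p-p_i}2\,\sin\frac{p-q_i}2,
$$

with the constant chosen to make the mean vanish. This has degree $k+1$ and gives $\nabla\omega=0$. The constant cancels in (17). The product is positive inside $I_1$ and negative inside the other intervals, so $\omega>0$. The map is therefore onto.

**The resonant surface.** Bulinskaya's lemma [14] states that a $C^1$ random map from an open subset of $\mathbb R^{n}$ to $\mathbb R^{n+1}$, with locally uniformly bounded one-point densities, almost surely has no zero. Applied to $J$, it shows that $\nabla\omega\neq0$ at every zero of $\omega$ in $U$. Hence

$$
d\nu=\delta(\omega(x))\,dx
$$

is almost surely a locally finite measure on $U$, positive near each such zero.

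Almost surely there is a zero in $U$ with $w\ne0$. To see this, fix $x_0\in U$ with $w(x_0)\neq0$, and let $x_\theta$ be obtained by adding $\theta$ to all momenta. The function $\theta\mapsto\omega(x_\theta)$ has mean zero, so it vanishes somewhere. By analyticity, only finitely many non-random $\theta$ have $x_\theta\notin U$ or $w(x_\theta)=0$. At each of them $s(x_\theta)=s(x_0)>0$, so almost surely $\omega(x_\theta)\ne0$ there.

**Two-point density.** Every $x_0\in U$ is the centre of a closed ball $B\subset U$ on which

$$
\text{the joint density of }(\omega(x),\omega(x'))\text{ is at most }C/|x-x'| . \tag{18}
$$

Indeed, consider the pair formed by $\omega(x)$ and $(\omega(x')-\omega(x))/|x'-x|$. On a small ball its covariance is close to that of $(\omega(x_0),\partial_e\omega(x_0))$, where $e$ is the direction of $x'-x$. The latter covariance is bounded below uniformly in $e$.

Fix countably many such balls, with $w\ne0$ on each, whose interiors cover $\{x\in U:w(x)\ne0\}$. For each ball choose a smooth $\chi\ge0$ which is positive exactly on its interior. Almost surely, one of these functions has $\int\chi\,d\nu>0$.

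**Counting resonances.** Let $\mathcal L$ be either the single volume $\{T\}$ or the set of primes in $[T,2T]$. Put

$$
\mathcal N=\sum_{L\in\mathcal L}L^{2k-1},\qquad \mathfrak m=\frac1{\mathcal N}\sum_{L\in\mathcal L}\sum_{x\in M_L}\delta_x .
$$

Lattices of different prime sizes meet only at $0\notin U$. For $0<\tau<1$ define

$$
X=\frac1\tau\int\chi\,\mathbf 1_{\tau\le\omega\le2\tau}\,d\mathfrak m,\qquad Y=\frac1\tau\int\chi\,\mathbf 1_{\tau\le\omega\le2\tau}\,dx .
$$

We claim that

$$
\mathbb E(X-Y)^2\le\frac C{\mathcal N\tau}+CT^{-1/4}. \tag{19}
$$

The left side is the integral, against $(\mathfrak m-dx)\otimes(\mathfrak m-dx')$, of

$$
\mathcal K(x,x')=\tau^{-2}\chi(x)\chi(x')\,\mathbb P\big(\omega(x),\omega(x')\in[\tau,2\tau]\big).
$$

On the diagonal $\mathcal K\le C/\tau$, which gives the first term of (19). Off the diagonal (18) gives $\mathcal K\le C|x-x'|^{-1}$. The inverse covariance matrix has norm $O(|x-x'|^{-2})$, so differentiating the Gaussian density gives $|\nabla\mathcal K|\le C|x-x'|^{-3}$. Both bounds are uniform in $\tau$. We split $\mathcal K$ with a smooth cutoff at distance $\rho=T^{-1/4}$.

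The distant part has Lipschitz constant $O(\rho^{-3})$. Replacing lattice averages by integrals changes its integral by $O(\rho^{-3}/T)=O(T^{-1/4})$.

In the near part we fix $x$ and bound the average of $|x-x'|^{-1}$ over $x'$. The measure $dx'$ contributes $O(\rho^{2k-2})$, and so do the lattice points at distance at least $1/T$. If $x$ is itself a lattice point, each lattice has $O(1)$ closer points $x'\ne x$. These are at distance at least $cT^{-2}$ and contribute $O(T^{3-2k})$. Since $k\ge2$, this proves (19).

Now take $\tau=T^\eta/\mathcal N$ with $0<\eta<1/4$. By the coarea formula $Y\to\int\chi\,d\nu$ almost surely. By (19),

$$
\mathbb P\big(|X-Y|>T^{-\eta/4}\big)\le CT^{-\eta/2}.
$$

For a ball with $\int\chi\,d\nu>0$ we therefore have $X>0$ for a density one set of $T$ when $\mathcal L=\{T\}$. When $\mathcal L$ consists of primes, we have $X>0$ for all large $T=2^j$, by Borel–Cantelli.

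If $X>0$, then some $L\in\mathcal L$ has a process with $|w|\ge c$ and $\tau\le\omega\le2\tau$. Since $\tau\gg\mu$, formula (2) gives $\|\mathcal A\|^2\ge cL^{2-2k}\tau^{-2}$. In the first case this is $cL^{2k-2\eta}$. In the second case $\mathcal N\ge cT^{2k}/\log T$, and it is at least $cL^{2k+2-2\eta}/\log^2L$.

Letting $\eta\to0$ and using (16), we reach our main result. *Let $V$ be a $k$-body perturbation. For almost every complex hopping of range $R\ge k+1$, and almost every real hopping of range $R\ge2k+2$,*

$$
\boxed{\ \|\mathcal A\|^2=L^{2k+o(1)}\ \text{ on a set of }L\text{ of density one},\qquad \limsup_{L\to\infty}\frac{\log\|\mathcal A\|^2}{\log L}=2k+2 .\ } \tag{20}
$$

### 4.4 Limit distribution

For complex hopping with $R=\infty$ and for $k\ge3$, we can also identify the factor $L^{o(1)}$. Define

$$
\Gamma=\int_U|w|\,d\nu=\int_U|w(x)|\,\delta(\omega(x))\,dx .
$$

Section 4.3 shows that $\Gamma>0$ almost surely. Fatou's lemma gives $\mathbb E\,d\nu\le C\,dx/s(x)$. By (12), $\mathbb E\,\Gamma\le C\int dx/d(x)$, which is finite for $k\ge3$.

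Both $|w|$ and $|\omega|$ are invariant under the group $\mathcal G$ of order $2(k!)^2$ generated by permutations of the $p_i$, permutations of the $q_i$, and the exchange $p\leftrightarrow q$. Up to a null set, a fundamental domain is

$$
D=\{x\in U:\ 0<p_1<\dots<p_k<2\pi,\quad p_1<q_1<\dots<q_k<2\pi\}.
$$

Put $N=L^{2k-1}$, and let $\Xi_L$ be the point process of the pairs $(x,u)=(x,N\omega(x))$ with $x\in D\cap M_L$. In Appendix C we show that $(\varepsilon,\Xi_L)$ converges in distribution to $(\varepsilon,\Xi)$. Given $\varepsilon$, the limit $\Xi$ is a Poisson process on $D\times\mathbb R$ with intensity $d\nu\,du$.

By Section 4.2, the terms of (2) with $m<k$ are $o(L^{2k})$ in probability. The term $m=k$ equals $2\cdot4^{-k}L^{2k}\Sigma_L$, where

$$
\Sigma_L=\frac1{|\mathcal G|N^2}\sum_{x\in M_L}|w|^2g_\mu(\omega).
$$

We show that $\Sigma_L$ converges to $\Sigma=\sum_{(x,u)\in\Xi}|w(x)|^2/u^2$.

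Let $D_0\subset D$ be a finite union of closed boxes. Insert a continuous cutoff with compact support in $D\times(\mathbb R\setminus\{0\})$, equal to one for $x\in D_0$ and $1/A\le|u|\le A$. The truncated sums converge by Appendix C, and the regulator drops out because $N\mu\to0$. By (12), (13) and (15), the discarded part $\Sigma_L'$ satisfies, for every $\eta>0$,

$$
\limsup_{L\to\infty}\mathbb E\min(1,\Sigma'_L)\le C\eta^{k-2}+\frac C\eta\operatorname{vol}(M\setminus\mathcal GD_0)+\frac{C(D_0)}A .
$$

The first two terms bound the points outside $\mathcal GD_0$ with $d\le\eta$ and $d>\eta$, respectively. The last term bounds the remaining points, where $s(x)$ is bounded below. Choosing first $\eta$, then $D_0$, then $A$ makes the right side arbitrarily small. Monotone convergence removes the cutoff from $\Sigma$, so $\Sigma_L\to\Sigma$ in distribution, jointly with $\varepsilon$.

The Laplace functional of the Poisson process gives

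$$
\mathbb E\big[e^{-t\Sigma}\,\big|\,\varepsilon\big]=\exp\Big(-\int_Dd\nu\int du\,\big(1-e^{-t|w|^2/u^2}\big)\Big)=\exp\big(-2\sqrt{\pi t}\,\Gamma/|\mathcal G|\big).
$$

A standard normal variable $Z$ satisfies $\mathbb E\,e^{-t/Z^2}=e^{-\sqrt{2t}}$. With $Z$ independent of $\varepsilon$, we conclude that

$$
\boxed{\ \frac{\|\mathcal A\|^2}{L^{2k}}\ \longrightarrow\ \frac{\pi\,\Gamma^2}{4^k(k!)^4}\,\frac1{Z^2}\qquad\text{in distribution.}\ } \tag{21}
$$

This is a Lévy law. Its scale is set by the on-shell integral of $|w|$, whereas golden rule rates involve $|w|^2$.

## 5 Conclusions

We proved the polynomial growth predicted in [6] for almost every chain with sufficient hopping range, and we found its exponents. A $k$-body perturbation offers $L^{2k-1}$ processes, and the few closest to resonance produce a squared norm $L^{2k+o(1)}$. Rare volumes raise the exponent to $2k+2$. For nearest-neighbour hopping the two-body energy transfer factorizes, which lowers the typical exponent from $4$ to at most $3$. Locality alone does not guarantee polynomial growth, as (9) shows.

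For the XX chain at zero flux and $k\ge3$, our bound excludes a set of volumes of density zero, and its exponent is not explicit. Removing this set for all $k$ at $\mu=0$ amounts to proving Myerson's conjecture. It also remains open whether (21) holds at finite hopping range.

## Appendix A: Small sums of roots of unity

Here we prove (10), adapting Habegger's treatment of prime orders. Put

$$
F(t)=1+\sum_{j=1}^{n-1}e^{2\pi it_j},\qquad \mathcal X=\{t\in[0,1]^{n-1}:F(t)=0\}.
$$

Let $\mathcal X^{\rm alg}$ be the union of the connected semi-algebraic subsets of $\mathcal X$ of positive dimension. We use three facts.

1. The Łojasiewicz inequality gives $\operatorname{dist}(t,\mathcal X)\le C|F(t)|^c$ on the cube.

2. The set $\mathcal X$ is closed and definable in the polynomially bounded o-minimal structure $\mathbb R_{\rm an}$. Theorem 2 of [8] therefore gives $C$ and $\theta\in(0,1]$ with the following property. For $Q\ge2$ and $0<\tau\le Q^{-1/\theta}$, at most $CQ^{1/2}$ rational points of height at most $Q$ lie within $\tau$ of $\mathcal X$ but not within $\tau^\theta$ of $\mathcal X^{\rm alg}$.

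3. At each point of $\mathcal X^{\rm alg}$, a proper non-empty subsum of $F$ vanishes.

The third fact follows from Ax's theorem [15]: algebraic functions which are $\mathbb Q$-linearly independent modulo constants have algebraically independent exponentials. In particular, exponentials of algebraic functions with non-constant pairwise differences are linearly independent. Along a non-constant analytic semi-algebraic arc in $\mathcal X$, the constant terms of $F$ must therefore add up to zero. They form a proper subsum containing the term $1$. Every point of $\mathcal X^{\rm alg}$ lies in the closure of such an arc.

We use induction on $n$, starting with $f(1,L)=1$ and $\beta_1=1$. It is enough to count the $L\le T$ with

$$
f(n,L)<T^{-\beta_n},\qquad f(n-1,L)\ge T^{-\beta_{n-1}},
$$

where $\beta_n>\beta_{n-1}$ is still to be chosen. For such an $L$ there is a point $t\in L^{-1}\mathbb Z^{n-1}$ in the cube with $0<|F(t)|<T^{-\beta_n}$.

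No proper subsum vanishes at $t$, since its complement would be a shorter sum with the same value. Every proper non-empty subsum thus has modulus at least $T^{-\beta_{n-1}}$. By fact 3, $\operatorname{dist}(t,\mathcal X^{\rm alg})\ge cT^{-\beta_{n-1}}$.

Set $\tau=T^{-(\beta_{n-1}+1)/\theta}$. By fact 1 we can choose $\beta_n$ so that $\operatorname{dist}(t,\mathcal X)<\tau$ for large $T$. Let $L_0$ be the least common denominator of $t$. Fact 2 shows that at most $CQ^{1/2}$ of our points have $L_0\le Q$, for each $2\le Q\le T$.

The number $F(t)$ is a non-zero algebraic integer of degree at most $L_0$, and its conjugates have modulus at most $n$. Hence $n^{-L_0}\le|F(t)|<1/T$, so $L_0\ge\log T/\log n$. Each point accounts for at most $T/L_0$ volumes, because $L_0$ divides $L$. Summing over dyadic ranges of $L_0$, we get at most

$$
C\sum_{Q=2^j\ge c\log T}Q^{1/2}\,\frac TQ=O\big(T/\sqrt{\log T}\big)
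$$

volumes. This proves (10).

## Appendix B: Real hopping

Sections 4.2 and 4.3 used complex hopping in three places: the bound (14), the non-emptiness of $U$, and the positivity of $s(x_\theta)$. We now supply these for $b_r=0$.

**The bound (14), for $R\ge m$.** Let $s(x)>0$. Since $\cos rp$ is a polynomial of degree $r$ in $\cos p$, the first $m$ power sums of the $\cos p_i$ and of the $\cos q_i$ differ by $O(s)$. Remove pairs with $\cos p_i=\cos q_l$ until none is left. Each removed pair can be chosen in $O(L)$ ways, and $j\ge1$ momenta of each kind remain.

Relabel these so that $q_1$ has the largest value of $|\sin q_l|$, and put $\rho=|\sin q_1|+1/L$. Each of $q_2,\dots,q_j$ then takes $O(L\rho)$ values. Newton's identities give

$$
0<\prod_{i\le j}|\cos p_i-\cos q_1|\le Cs .
$$

We also have

$$
{\sum_p}'\frac1{|\cos p-\cos q_1|}\le\frac{CL\log L}\rho,\qquad \sum_{q_1}\frac1\rho\le CL\log L .
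$$

For $\sin q_1=0$ the first sum is $O(L^2)$. Otherwise its bound follows from the identity $2\sin q/(\cos p-\cos q)=\cot\frac{q-p}2+\cot\frac{q+p}2$.

If $j<m$, we ignore momentum conservation and use $W_m\le C$. The contribution to (14) is at most

$$
CL^{m-j}\sum_{q_1}(L\rho)^{j-1}\Big(\frac{L\log L}\rho\Big)^j\le CL^{m+j}(\log L)^{j+1}.
$$

If $j=m$, momentum conservation fixes $q_m$. We use $W_m\le C(|z_1-y_1|+|z_2-y_1|)$ together with

$$
\frac{|z_i-y_1|}{|\cos p_i-\cos q_1|}=\frac2{|z_i-\bar y_1|}.
$$

One of the sums over the $p_i$ is then $O(L\log L)$, without the factor $1/\rho$. The contribution is at most

$$
C\sum_{q_1}(L\rho)^{m-2}(L\log L)^m\rho^{1-m}\le CL^{2m-1}(\log L)^{m+1}.
$$

This proves (14). In particular, (16) holds for real hopping with $R\ge k$.

**Non-emptiness of $U$, for $R\ge2k+2$.** Now $\varepsilon'(p)=\sin p\,P(\cos p)$, where $P$ is any polynomial of degree below $R$. At the point used in (17), interpolation gives arbitrary velocities. Next choose $p_*\in(p_1,p_2)$ and

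$$
P(\xi)=(\xi-\cos p_*)\prod_i(\xi-\cos p_i)(\xi-\cos q_i).
$$

All velocities vanish. The function $\varepsilon'$ has one sign inside $I_1$ and the opposite sign inside the other intervals, so $\omega\ne0$.

**Positivity of $s(x_\theta)$.** For distinct momenta, $s=0$ requires $\{q_i\}=\{-p_i\}$. This forces $q_1-q_2=p_i-p_j$ for some $i\ne j$. That condition is invariant under a common shift and defines a null set. We choose $x_0$ outside it.

## Appendix C: Poisson statistics of resonances

Here the hopping is complex and $R=\infty$. A trigonometric polynomial can have arbitrary values and derivatives at finitely many distinct points. Hence $(J(x_1),\dots,J(x_n))$ is non-degenerate whenever all $2kn$ momenta are distinct. We call such tuples *separated*.

The proof of (18) then gives disjoint balls $B_j$ around the $x_j$ with the following property. If we pick one or two points in each ball, the joint density of the values of $\omega$ is at most

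$$
C\prod_{j\text{ with two points}}|x_j-x_j'|^{-1}. \tag{22}
$$

The mean number of points of $\Xi_L$ in a compact set is bounded, so $(\varepsilon,\Xi_L)$ is tight [16]. We regard $\varepsilon$ as its sequence of coefficients. Let $(\varepsilon,\Xi)$ be any subsequential limit.

**Points of the limit are separated.** Two distinct points of $D$ give linearly independent functionals $\varepsilon\mapsto\omega(x)$, because proportional functionals are related by $\mathcal G$. By compactness, (18) therefore holds on every compact subset of $D$.

Let $\Phi\ge0$ be continuous with compact support in $(D\times\mathbb R)^2$. From (18) and Fatou's lemma, the sum over pairs of different points $\xi_i,\xi_j$ of $\Xi$, counted with multiplicity, satisfies

$$
\mathbb E\sum_{i\ne j}\Phi(\xi_i,\xi_j)\le C\int\frac{\Phi}{|x-x'|}\,dx\,du\,dx'\,du',
$$

with $C$ locally uniform. The same bound holds for $\mathbb E\int\Phi\,d\nu\,du\,d\nu'\,du'$, by using $N\,dx$ in place of the lattice sum.

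Pairs which share a momentum form a Lebesgue null set. Almost surely, then, $\Xi$ is simple and all its tuples are separated. Likewise $\nu^{\otimes n}$ is carried by separated tuples.

**Moments on separated tuples.** Take continuous $\varphi_j\ge0$ with compact support in $B_j\times\mathbb R$, and put

$$
X_L=\prod_{j=1}^n\sum_{x\in M_L}\varphi_j(x,N\omega(x)),\qquad Y_L=\prod_{j=1}^nN\int\varphi_j(x,N\omega(x))\,dx .
$$

Their squares involve at most two points per ball. By (22), both sequences have bounded second moments, so they are uniformly integrable.

Let $\Psi$ be a bounded continuous function of finitely many coefficients of $\varepsilon$. Let $h(\mathbf x,\mathbf v)$ be the density of $(\omega(x_j))_j$ at $\mathbf v$, multiplied by $\mathbb E[\Psi\mid\omega(x_j)=v_j\text{ for all }j]$. Gaussian regression shows that $h$ is continuous. We have

$$
\mathbb E[\Psi X_L]=N^{-n}\sum_{\mathbf x}\int d\mathbf u\;h(\mathbf x,\mathbf u/N)\prod_j\varphi_j(x_j,u_j).
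$$

The formula for $\mathbb E[\Psi Y_L]$ is the same, with the Riemann sum replaced by an integral. The two expectations thus have the same limit. By the coarea formula, $Y_L\to\prod_j\int\varphi_j\,d\nu\,du$ almost surely. Uniform integrability now gives

$$
\mathbb E\Big[\Psi\prod_j\int\varphi_j\,d\Xi\Big]=\mathbb E\Big[\Psi\prod_j\int\varphi_j\,d\nu\,du\Big].
$$

Using countably many test functions, we conclude that the $n$-th factorial moment measure of $\Xi$, given $\varepsilon$, equals $(d\nu\,du)^{\otimes n}$ on separated tuples. Neither measure charges the other tuples, so the two are equal.

Given $\varepsilon$, the number of points in any relatively compact Borel set therefore has Poisson factorial moments, and hence a Poisson distribution. A simple point process is determined by its void probabilities [16]. So $\Xi$ is conditionally Poisson with intensity $d\nu\,du$. This identifies every subsequential limit and proves the convergence used in Section 4.4.
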